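\documentclass{amsart}
\usepackage{amssymb}

\title{Resolution of singularities by one blowup}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{Q}[thm]{Question}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\def\AA{\mathbb A}
\def\GG{\mathbb G}
\def\QQ{\mathbb Q}
\def\cO{\mathcal O}
\def\cF{\mathcal F}
\def\fa{\mathfrak a}
\def\fb{\mathfrak b}
\def\fq{\mathfrak q}
\def\fr{\mathfrak r}
\def\sm{\mathrm{sm}}

\DeclareMathOperator{\Ass}{Ass}
\DeclareMathOperator{\Bl}{Bl}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Spec}{Spec}

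\begin{document}

\begin{abstract}
We ask whether singularities can be resolved by one blowup which depends on the variety \'etale locally. We show that no single rule of this kind exists, in any characteristic, even for normal threefolds. In characteristic zero, however, we construct a sequence of such rules which stabilizes on each variety to a resolution. The sequence, and hence the resolution, is compatible with smooth morphisms and with products.
\end{abstract}

\maketitle

\section{Introduction}

In this paper, we study the problem of one-step resolution: to resolve the singularities of a variety by blowing up once, along a center intrinsically attached to the singularities. We take the word ``intrinsic'' in the following sense.

\begin{defn}\label{def-functorial}
A \emph{functorial blowup} on a class of varieties assigns to each member $X$ a proper birational morphism $B(X)\to X$ and a relatively ample line bundle $L(X)$ on $B(X)$. We require that for every \'etale morphism $X'\to X$ between members, the pair $(B(X'),L(X'))$ is isomorphic over $X'$ to the pull-back of $(B(X),L(X))$.
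\end{defn}

The basic example is the blowup along an ideal $J(X)\subset\cO_X$ whose formation commutes with \'etale morphisms. Others are the Nash blowup and the higher Nash blowups of Yasuda \cite{Yas1}, with their Pl\"ucker bundles. The normalization of a functorial blowup is again one.

Yasuda conjectured that in characteristic zero the $n$-th Nash blowup of a given variety is smooth for $n\gg0$. He also introduced a flag version, which is compatible with smooth morphisms and products, and showed that it resolves products of curves \cite{Yas2}. Toh-Yama \cite{Toh} disproved the conjecture with the $A_3$-singularity. Iterating the classical Nash blowup does not work either \cite{CDLL}. These counterexamples concern particular constructions and leave the existence problem open:

\begin{Q}\label{Q-intro}
\begin{enumerate}
\item Is there a functorial blowup $B$ such that $B(X)$ is smooth for every $X$?
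\item Is there a sequence $B_1,B_2,\dots$ of functorial blowups such that for each $X$, the variety $B_n(X)$ is smooth for $n\gg0$?
\item Can such a sequence stabilize on each $X$ and be compatible with smooth morphisms and products?
\end{enumerate}
\end{Q}

We will answer the first question in every characteristic and the other two in characteristic zero. The first answer is negative.

\begin{thm}[Theorem \ref{thm-negative}]\label{thm-intro-negative}
Let $k$ be an algebraically closed field. Every functorial blowup $B$ on the normal threefolds over $k$ has a singular value $B(X)$. We can take $X$ to be a hypersurface in $\AA^4$ of multiplicity at most three at every point.
\end{thm}

The obstruction is numerical. We consider the cones over the fibers of a degenerating family of elliptic curves. Functoriality fixes the degree of $L$ on the exceptional elliptic curve. On the other hand, unique factorization on a resolution, applied to a function with even divisor, forces this curve to break into arbitrarily many pieces.

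The other two answers are affirmative.

\begin{thm}[Proposition \ref{prop-J} and Theorem \ref{thm-stability}]\label{thm-intro-positive}
To each variety $X$ over a field of characteristic zero, we can assign ideals $J_1(X),J_2(X),\dots$ of $\cO_X$, trivial on the smooth locus, with the following properties.
\begin{enumerate}
\item Each $J_n$ is compatible with smooth morphisms and field extensions.
\item For each $n$, we have $J_n(X\times Y)=J_n(X)J_n(Y)\cO_{X\times Y}$.
\item For each $X$ and for $n\gg0$, the blowup of $X$ along $J_n(X)$ is a smooth variety $R(X)$ independent of $n$.
\end{enumerate}
In particular, $R(X)\to X$ is a projective resolution which is compatible with smooth morphisms and satisfies $R(X\times Y)\cong R(X)\times R(Y)$.
\end{thm}

By Theorem \ref{thm-intro-negative}, the index from which such a sequence is smooth cannot be bounded in terms of the dimension, the embedding dimension and the multiplicity.

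Resolutions compatible with smooth morphisms are well known; see \cite{Vil,BM,Wlo,Kol,Tem2}. They are composites of blowups, and so are blowups themselves \cite{RG}. The center obtained in this way involves exponents which depend on the whole variety, so it is not defined locally. Concerning products, Koll\'ar \cite[4.4]{Kol} observed that a functorial resolution with \emph{simple} normal crossing exceptional divisors cannot be compatible with them. Theorem \ref{thm-intro-positive} shows that the difficulty comes entirely from the condition on the divisors. A variant of his example shows that this condition has to be dropped even in its non-simple form (Proposition \ref{prop-nc}).

\begin{rem}
Our ideals are extracted from Temkin's functorial desingularization \cite{Tem2}. Thus they do not give a new proof of resolution, and we have no answer to the second and third questions in positive characteristic. The construction localizes at the generic points of the unresolved locus and spreads out the centers. This device goes back to Grothendieck \cite[7.9.5]{EGA} and was developed by Temkin \cite{Tem1,Tem2}. Our observation is that, when it is carried out one codimension at a time, the centers are multiplicative.
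\end{rem}

In Section \ref{sec-tower} we construct a tower of blowups and prove its compatibilities. In Section \ref{sec-sequence} we define the ideals $J_n$ and show that their blowups stabilize. Section \ref{sec-cones}, which is independent of the others, contains the proof of Theorem \ref{thm-intro-negative}.

\subsection*{Convention}
By a \emph{variety} we mean a reduced separated scheme of finite type over a field $k$; it may be reducible. Products are taken over $k$, and ideals are coherent ideal sheaves. We write $X_\sm$ for the smooth locus, $V(I)$ for the zero locus of an ideal $I$, and $\Bl_I X$ for the blowup. For a scheme-theoretic point $\xi\in X$ we put $\codim\xi:=\dim\cO_{X,\xi}$. A \emph{resolution} is a proper birational morphism from a smooth variety. A morphism is \emph{regular} if it is flat with geometrically regular fibers. We freely use that blowups commute with flat base change, and that $\Bl_{II'}X$ is the blowup of $\Bl_I X$ along the ideal generated by $I'$.

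\section{A tower of blowups}\label{sec-tower}

In this section and the next, $k$ has characteristic zero.

\subsection{Composition of blowups}

The following lemma is a form of \cite[I, Lemme 5.1.4]{RG}, in which we keep track of the choices.

\begin{lem}\label{lem-composition}
Let $Z$ be a Noetherian scheme, $I\subset\cO_Z$ an ideal, $f:Z'=\Bl_IZ\to Z$ the blowup and $I'\subset\cO_{Z'}$ an ideal. Then we can define an integer $\mu\ge1$ and an ideal $I*I'\subset\cO_Z$ such that:
\begin{enumerate}
\item $(I*I')\cO_{Z'}=I^\mu I'$ and $\Bl_{I*I'}Z=\Bl_{I'}Z'$;
\item $V(I*I')\subset V(I)\cup f(V(I'))$;
\item the formation of $I*I'$ commutes with faithfully flat base change.
\end{enumerate}
\end{lem}

\begin{proof}
For $m\ge0$, put
\[
\fa_m:=\ker\bigl(\cO_Z\to f_*(\cO_{Z'}/I^mI')\bigr).
\]
We claim that $\fa_m\cO_{Z'}=I^mI'$ for $m\gg0$. We may suppose that $Z$ is affine. Then $I'$ is defined on $Z'=\Proj\bigoplus I^m$ by a finitely generated homogeneous ideal of $\bigoplus I^m$. If $m$ is at least the degree of every generator, the degree $m$ part of this ideal generates $I'\otimes\cO_{Z'}(m)=I^mI'$. This part is contained in $\fa_m$, which proves the claim.

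Let $m$ be the least integer with $\fa_m\cO_{Z'}=I^mI'$, and put $I*I':=I\fa_m$ and $\mu:=m+1$. Since $I\cO_{Z'}$ is invertible, we have
\[
\Bl_{I\fa_m}Z=\Bl_{I^mI'}Z'=\Bl_{I'}Z'.
\]
This gives (1), and (2) is clear. The ideals $\fa_m$ commute with flat base change, and the equality defining $m$ can be tested after a faithfully flat one. Hence (3) holds.
\end{proof}

We use resolution of singularities in the following form.

\begin{thm}[{Temkin \cite[Theorem 1.2.1]{Tem2}}]\label{thm-Temkin}
To each reduced Noetherian quasi-excellent scheme $Z$ over $\QQ$, one can assign a finite sequence of blowups $Z_r\to\dots\to Z_0=Z$ such that $Z_r$ is regular and the centers are non-empty and lie over the non-regular locus $\Sing Z$. For a regular morphism $Z'\to Z$ of such schemes, the sequence of $Z'$ is obtained from the pull-back of the sequence of $Z$ by omitting the blowups with empty center.
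\end{thm}

\begin{cor}\label{cor-r}
To each such $Z$, we can assign an ideal $\fr(Z)\subset\cO_Z$ such that $V(\fr(Z))\subset\Sing Z$, the scheme $\Bl_{\fr(Z)}Z$ is regular, and $\fr(Z')=\fr(Z)\cO_{Z'}$ for every \emph{surjective} regular morphism $Z'\to Z$.
\end{cor}

\begin{proof}
Combine the centers in Theorem \ref{thm-Temkin} successively by the operation $*$, and put $\fr(Z):=\cO_Z$ if there is none. A surjective regular morphism is faithfully flat, so no center becomes empty and Lemma \ref{lem-composition} (3) applies.
\end{proof}

The ideal $\fr(Z)$ need not be compatible with open immersions. We will apply it only over local rings, where flatness implies surjectivity.

\subsection{Construction}

Let $X$ be a variety. We construct varieties and projective morphisms
\[
X=X_0\leftarrow X_1\leftarrow X_2\leftarrow\cdots,\qquad X_c=\Bl_{I_c(X)}X_{c-1}.
\]
Denote the composite by $\pi_c:X_c\to X$, and let $\Sigma_c\subset X$ be the closed set $\pi_c(\Sing X_c)$. The following condition will hold for each $c$:
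\begin{itemize}
\item[$(*_c)$] $\pi_c$ is an isomorphism over $X_\sm$, the preimage of $X_\sm$ is dense in $X_c$, and every point of $\Sigma_c$ has codimension $>c$.
\end{itemize}
Since $X$ is generically smooth, $(*_0)$ holds.

Suppose that $c\ge1$ and that $X_{c-1}$ satisfies $(*_{c-1})$. For $\xi\in X$, put
\[
Z_\xi:=X_{c-1}\times_X\Spec\cO_{X,\xi}.
\]
This is a reduced excellent scheme. It is regular if $\codim\xi<c$. If $\codim\xi=c$, then it is regular outside the fiber over $\xi$.

\begin{lem}\label{lem-characterization}
There exists a unique ideal $I\subset\cO_{X_{c-1}}$ such that
\begin{enumerate}
\item[(a)] $I\cO_{Z_\xi}=\fr(Z_\xi)$ for every $\xi\in X$ with $\codim\xi\le c$, and
\item[(b)] every associated point of $\cO_{X_{c-1}}/I$ lies over a point of $X$ of codimension $c$.
\end{enumerate}
Moreover $V(I)$ lies over $\Sigma_{c-1}$.
\end{lem}

\begin{proof}
Let $I$ and $I'$ both satisfy (a) and (b). The submodule $(I+I')/I$ of $\cO_{X_{c-1}}/I$ vanishes at all associated points of the latter, and so is zero. Thus $I'\subset I$, and the uniqueness follows by symmetry.

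By $(*_{c-1})$, a point of $\Sigma_{c-1}$ of codimension $c$ is a generic point of $\Sigma_{c-1}$. Hence there are only finitely many such points, say $\xi_1,\dots,\xi_l$. Let $\fq_i\subset\cO_{X_{c-1}}$ be the contraction of $\fr(Z_{\xi_i})$. On an affine chart this is the contraction of an ideal from a ring of fractions. Therefore $\fq_i\cO_{Z_{\xi_i}}=\fr(Z_{\xi_i})$, and the associated points of $\cO_{X_{c-1}}/\fq_i$ are those of $\cO_{Z_{\xi_i}}/\fr(Z_{\xi_i})$. They lie over $\xi_i$, so $V(\fq_i)$ lies over the closure of $\xi_i$. In particular, $\fq_i$ is trivial on $Z_\xi$ whenever $\codim\xi\le c$ and $\xi\ne\xi_i$.

Put $I:=\bigcap_i\fq_i$. Then (a) holds at each $\xi_i$, and at the other points of codimension $\le c$ both sides of (a) are trivial. Since $\cO_{X_{c-1}}/I$ embeds in $\bigoplus_i\cO_{X_{c-1}}/\fq_i$, we obtain (b) and the last assertion.
\end{proof}

\begin{defn}
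We define $I_c(X)$ to be the ideal of Lemma \ref{lem-characterization}, and $X_c$ to be the blowup of $X_{c-1}$ along it.
\end{defn}

The center lies over $\Sigma_{c-1}\subset\Sing X$ and is therefore nowhere dense. By (a), $X_c$ is smooth over every point of codimension $\le c$. Thus $(*_c)$ holds and the construction continues. If $d=\dim X$, then $X_d$ is smooth and $I_c(X)$ is trivial for $c>d$. We put $R(X):=X_d$ and denote the resolution by $\pi:R(X)\to X$.

\subsection{Compatibility}

We recall two facts on a flat morphism $g:T'\to T$ of Noetherian schemes \cite[3.3.1 and 6.1.2]{EGA}. For a coherent sheaf $\cF$ on $T$ and a point $\eta'\in T'$, we have
\begin{gather}
\Ass(g^*\cF)=\bigcup_{\eta\in\Ass\cF}\Ass\bigl(g^{-1}(\eta)\bigr),\label{eq-ass}\\
\dim\cO_{T',\eta'}=\dim\cO_{T,g(\eta')}+\dim\cO_{g^{-1}(g(\eta')),\eta'}.\label{eq-dim}
\end{gather}

\subsubsection{Smooth morphism and field extension}

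\begin{prop}\label{prop-smooth}
Let $f:X'\to X$ be a smooth morphism of varieties, or the projection $X\otimes_kK\to X$ for a field extension $K/k$. Then for every $c\ge1$, we have $I_c(X')=I_c(X)\cO_{X'_{c-1}}$ and $X'_c\cong X_c\times_XX'$.
\end{prop}

\begin{proof}
In either case $f$ is regular. By induction we may suppose that $X'_{c-1}=X_{c-1}\times_XX'$. It suffices to check that $I:=I_c(X)\cO_{X'_{c-1}}$ satisfies (a) and (b).

Let $\xi'\in X'$ have codimension $\le c$ and put $\xi:=f(\xi')$. By \eqref{eq-dim}, $\codim\xi\le c$. The morphism $\Spec\cO_{X',\xi'}\to\Spec\cO_{X,\xi}$ is regular and surjective, and so is its base change $Z_{\xi'}\to Z_\xi$. Hence
\[
I\cO_{Z_{\xi'}}=\fr(Z_\xi)\cO_{Z_{\xi'}}=\fr(Z_{\xi'}),
\]
which is (a).

Let $\eta'$ be an associated point of $\cO_{X'_{c-1}}/I$. By \eqref{eq-ass}, its image $\eta\in X_{c-1}$ is associated to $\cO_{X_{c-1}}/I_c(X)$, and so lies over a point $\xi\in X$ of codimension $c$. Moreover $\eta'$ is a generic point of the regular scheme $f^{-1}(\xi)\otimes_{k(\xi)}k(\eta)$. Its image in $X'$ is therefore a generic point of $f^{-1}(\xi)$, which has codimension $c$ by \eqref{eq-dim}. This is (b).
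\end{proof}

\begin{rem}\label{rem-isolated}
Suppose that $X$ has pure dimension $d\ge1$ and only isolated singularities. Then $I_c(X)$ is trivial for $c<d$, so $I_d(X)$ is an ideal on $X$ itself, compatible with \'etale morphisms, whose blowup is smooth. Thus in characteristic zero, three is the least dimension in which Theorem \ref{thm-intro-negative} holds for normal varieties.
\end{rem}

\subsubsection{Product}

\begin{prop}\label{prop-product}
For varieties $X$ and $Y$ and every $c\ge1$, we have
\[
I_c(X\times Y)=I_c(X)I_c(Y)\cO_{X_{c-1}\times Y_{c-1}}\quad\text{and}\quad(X\times Y)_c\cong X_c\times Y_c.
\]
In particular, $R(X\times Y)\cong R(X)\times R(Y)$.
\end{prop}

\begin{proof}
By induction we may suppose that $(X\times Y)_{c-1}$ is $W:=X_{c-1}\times Y_{c-1}$. Put $I:=I_c(X)\cO_W$ and $I':=I_c(Y)\cO_W$. Since the projections are flat, $\Bl_{II'}W=X_c\times Y_c$. So we need only check that $II'$ satisfies (a) and (b).

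Consider the open set
\[
U:=(X\times Y_\sm)\cup(X_\sm\times Y).
\]
Over $X\times Y_\sm$ the ideal $I'$ is trivial. Applying Proposition \ref{prop-smooth} to the morphisms from $X\times Y_\sm$ to $X$ and to $X\times Y$, we see that $II'$ and $I_c(X\times Y)$ coincide over $X\times Y_\sm$. By symmetry they coincide over $U$.

Let $\omega\in X\times Y$ have codimension $\le c$. If $\omega\in U$, then (a) holds at $\omega$ by what we have just seen. Otherwise the images $\xi\in X$ and $\upsilon\in Y$ of $\omega$ are singular points, and so have positive codimension. Applying \eqref{eq-dim} to $X\times Y\to X$ and to $Y\otimes_kk(\xi)\to Y$, we obtain
\[
\codim\xi+\codim\upsilon\le\codim\omega\le c.
\]
Hence both codimensions are less than $c$. By $(*_{c-1})$ and Lemma \ref{lem-characterization}, $W$ is smooth and $I$ and $I'$ are trivial over a neighborhood of $\omega$. Thus (a) holds in this case too.

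As we are tensoring over a field, $II'=I\cap I'$. So an associated point of $\cO_W/II'$ is associated to $\cO_W/I$ or to $\cO_W/I'$, say to the former. By \eqref{eq-ass}, it is a generic point of the reduced scheme $Y_{c-1}\otimes_kk(\eta)$ for some $\eta\in X_{c-1}$. By $(*_{c-1})$ it lies over $Y_\sm$, and hence over $U$. Therefore (b) for $II'$ follows from (b) for $I_c(X\times Y)$.
\end{proof}

\subsection{The preimage of the singular locus}

The following example combines Koll\'ar's idea of interchanging two factors \cite[4.4]{Kol} with a pinch point.

\begin{prop}\label{prop-nc}
Suppose that $k$ is algebraically closed. There exists a threefold $X$ such that for every assignment of resolutions $R'$ compatible with \'etale morphisms and products, the reduced preimage $D\subset R'(X)$ of $\Sing X$ is not a normal crossing divisor, even in the \'etale local sense.
\end{prop}

\begin{proof}
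Let $Q$ be the cusp $y^2=x^3$, and let $X$ be the quotient of $Q\times Q\times\AA^1$ by the involution $(q,q',s)\mapsto(q',q,-s)$. Put $t:=s^2$. The involution is free where $t\ne0$, and $R'(Q)$ is the normalization $\AA^1$. So the part of $R'(X)$ where $t\neq0$ is the quotient of $\AA^2\times\GG_m$ by $(u,u',s)\mapsto(u',u,-s)$, and $D$ is given there by $uu'=0$.

The locus $u=u'=0$ defines a morphism $\sigma:\Spec k[t^{\pm1}]\to D$. Its composite with $D\to X$ extends to $t=0$. By properness, $\sigma$ extends to $\Spec k[t]$.

Suppose that $D$ has normal crossings. Then the normalization of $D$ is finite and unramified over $D$, and its pull-back by $\sigma$ is finite and unramified over $\Spec k[t]$. Over $t\ne0$ this pull-back is the double cover $s^2=t$. The closure of this cover is an integral curve which is finite and unramified over the line, and hence smooth. So it is $\Spec k[s]$. But $\Spec k[s]$ is ramified over $t=0$, a contradiction.
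\end{proof}

\section{The sequence of ideals}\label{sec-sequence}

\subsection{Definition and compatibility}

The ideal $I_c(X)\cO_{R(X)}$ is invertible. Let $E_c$ be the effective Cartier divisor on $R(X)$ which it defines. We have $E_c=0$ for $c>\dim X$.

\begin{defn}
For $n\ge1$, we put
\[
D_n:=\sum_{c=1}^n n^{n-c}E_c\quad\text{and}\quad J_n(X):=\ker\bigl(\cO_X\to\pi_*\cO_{D_n}\bigr).
\]
\end{defn}

The coefficients do not depend on $X$, nor even on its dimension. Since $D_n$ lies over $\Sing X$, the ideal $J_n(X)$ is trivial on $X_\sm$.

\begin{prop}\label{prop-J}
\begin{enumerate}
\item If $X'\to X$ is as in Proposition \ref{prop-smooth}, then $J_n(X')=J_n(X)\cO_{X'}$.
\item For varieties $X$ and $Y$, we have $J_n(X\times Y)=J_n(X)J_n(Y)\cO_{X\times Y}$.
\end{enumerate}
\end{prop}

\begin{proof}
The first assertion follows from Proposition \ref{prop-smooth} and flat base change. For the second, we may then suppose that $X=\Spec A$ and $Y=\Spec A'$. Put
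\[
F:=H^0(R(X),\cO(-D_n))\quad\text{and}\quad F':=H^0(R(Y),\cO(-D_n)).
\]
Both $A$ and $F$ are subspaces of $H^0(R(X),\cO)$, and $J_n(X)=A\cap F$. Likewise $J_n(Y)=A'\cap F'$. By Proposition \ref{prop-product}, the divisor $D_n$ of $X\times Y$ is the sum of the pull-backs of those of $X$ and $Y$. The K\"unneth formula now gives
\[
J_n(X\times Y)=(A\otimes A')\cap(F\otimes F')=(A\cap F)\otimes(A'\cap F'),
\]
as required.
\end{proof}

\subsection{Stability}

\begin{thm}\label{thm-stability}
For each variety $X$ and for $n\gg0$, we have $\Bl_{J_n(X)}X\cong R(X)$ over $X$.
\end{thm}

\begin{proof}
We may suppose that $d:=\dim X\ge1$. Using Lemma \ref{lem-composition}, define ideals on $X$ by $\fb_0:=\cO_X$ and $\fb_c:=\fb_{c-1}*I_c(X)$. Then $\Bl_{\fb_c}X=X_c$. Moreover $\fb_c\cO_{R(X)}=\cO(-H_c)$, where
\[
H_0=0\quad\text{and}\quad H_c=\mu_cH_{c-1}+E_c
\]
for some integers $\mu_c\ge1$. Let $n\ge\max\{d,\mu_1,\dots,\mu_d\}$. Then
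\[
D_n=\sum_{c=1}^dn^{n-c}(H_c-\mu_cH_{c-1})=\sum_{c=1}^d e_cH_c,
\]
with $e_c=n^{n-c-1}(n-\mu_{c+1})\ge0$ for $c<d$ and $e_d=n^{n-d}\ge1$. Put $\fb:=\prod_c\fb_c^{e_c}$. Since $e_d\ge1$ and every $\fb_c$ becomes invertible on $\Bl_{\fb_d}X=R(X)$, we have $\Bl_\fb X=R(X)$.

Write $J:=J_n(X)$ and $B:=\Bl_JX$. From $\fb\cO_{R(X)}=\cO(-D_n)$ and the definition of $J$, we get
\[
\fb\subset J\quad\text{and}\quad J\cO_{R(X)}=\fb\cO_{R(X)}.
\]
In particular there exists an $X$-morphism $\phi:R(X)\to B$, which is proper and birational, hence surjective. Since $J\cO_B$ is invertible and contains $\fb\cO_B$, we can write $\fb\cO_B=\fa\cdot J\cO_B$ for an ideal $\fa\subset\cO_B$. The ideal $\fa$ becomes trivial on $R(X)$, so it is trivial by the surjectivity of $\phi$. Thus $\fb\cO_B$ is invertible, and we obtain an $X$-morphism $B\to R(X)$. It is inverse to $\phi$ over $X_\sm$, and therefore everywhere.
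\end{proof}

This completes the proof of Theorem \ref{thm-intro-positive}.

\section{Cones over degenerating elliptic curves}\label{sec-cones}

In this section, $k$ is an algebraically closed field of arbitrary characteristic.

\subsection{The threefolds}

For $N\ge1$, let $V_N\subset\AA^4$ be the hypersurface
\[
z_2^2z_0+z_0z_1z_2=z_1^3+t^Nz_1z_0^2.
\]
The fibers of $t:V_N\to\AA^1$ are the affine cones over the Weierstrass cubics
\begin{equation}\label{eq-curve}
y^2+xy=x^3+t^Nx\qquad(x=z_1/z_0,\ y=z_2/z_0),
\end{equation}
whose discriminant is $t^{2N}(1-64t^N)$. All these cubics are integral, and all but finitely many are smooth. Hence $V_N$ is integral and has singular locus of dimension at most one, so it is normal. Because of the term $z_2^2z_0$, its multiplicity is everywhere at most three.

Put $K:=k(t)$ and let $C$ be the elliptic curve \eqref{eq-curve} over $K$. If $P=(0,0)$ and $O$ is the point at infinity, then the divisor of $x$ on $C$ is $2P-2O$.

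The generic fiber $(V_N)_K$ is the cone over $C$. Its blowup $T$ at the vertex is the total space of a line bundle over $C$, and the exceptional curve is the zero section $C_0\cong C$.

\begin{lem}\label{lem-generic}
Let $Y\to V_N$ be a resolution, with generic fiber $Y_K$.
\begin{enumerate}
\item The birational transform of $C_0$ on $Y_K$ is a curve $C_Y$. It is proper over $K$ and birational to $C$.
\item The rational function $z_1/z_0$ has even order along every prime divisor of $Y_K$. It is a unit at the generic point of $C_Y$ and restricts to $x\in K(C)$.
\end{enumerate}
\end{lem}

\begin{proof}
The surface $Y_K$ is regular. So there exists a composite $Y'\to Y_K$ of blowups at closed points such that $Y'$ dominates $T$. The curves contracted by $Y'\to Y_K$ are projective lines over finite extensions of $K$, and these do not dominate $C$. Hence the strict transform of $C_0$ on $Y'$ is not contracted. Its image $C_Y$ lies over the vertex, which proves (1).

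The divisor of $z_1/z_0$ on $Y'$ is the pull-back of $2P-2O$ by $Y'\to T\to C$. Pushing it forward to $Y_K$, we obtain the first assertion of (2). The second is visible on $T$.
\end{proof}

\subsection{The degree of the exceptional elliptic curve}

\begin{prop}\label{prop-degree}
Let $Y\to V_N$ be a resolution and $L$ a relatively ample line bundle on $Y$. Then $\deg_K(L|_{C_Y})\ge N/2$.
\end{prop}

\begin{proof}
Let $E\subset Y$ be the closure of $C_Y$ and $S$ its normalization. Since $E$ lies over the $t$-axis of $V_N$, the surface $S$ is projective and flat over $\AA^1$, and the pull-back of $L$ to $S$ is relatively ample. The generic fiber of $S$ is $C$. The degree of $L$ is the same on all fibers, so the fiber $S_0$ over $t=0$ has at most $\deg_K(L|_{C_Y})$ irreducible components.

For a curve $\Gamma$ on a normal birational model of $S$ along which $t$ vanishes, we call $\ord_\Gamma(x)/\ord_\Gamma(t)$ the \emph{slope} of $\Gamma$. A real number belongs to at most two intervals $[j,j+1]$ with $j$ an integer. So it suffices to show the following.

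\begin{claim}
For each $j=0,\dots,N-1$, some component of $S_0$ has slope in $[j,j+1]$.
\end{claim}

Fix $j$ and suppose the contrary. In $K(C)$, put
\[
s:=y/x,\qquad u:=x/t^j,\qquad w:=t/u.
\]
Then $t=uw$ and $x=u^{j+1}w^j$. Equation \eqref{eq-curve} reads $x(s^2+s-x)=t^N$, that is,
\[
s^2+s=u^{j+1}w^j+u^{N-j-1}w^{N-j}.
\]
Since $K(C)=k(u,w,s)$ has degree two over $k(u,w)=k(t,x)$, this equation defines a surface in $\AA^3$ birational to $S$. It passes through the origin $q$ and is smooth there, with local coordinates $u$ and $w$. Let $U$ be a smooth neighborhood of $q$ in which $w=0$ and $u=0$ are integral curves.

Take a composite $U'\to U$ of blowups at closed points such that the birational map to $S$ becomes a morphism $\phi:U'\to S$ over $\AA^1$. Let $\Gamma_0$ and $\Gamma_1$ be the strict transforms of $w=0$ and $u=0$ respectively. Then
\begin{equation}\label{eq-orders}
\ord_{\Gamma_i}(t)=1\quad\text{and}\quad\ord_{\Gamma_i}(x)=j+i\qquad(i=0,1).
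\end{equation}
The union $\Delta$ of $\Gamma_0$, $\Gamma_1$ and the fiber of $U'\to U$ over $q$ is connected. Along a curve in $\Delta$, the functions $u$ and $w$ have orders $a,b\ge0$, not both zero. So the slope of this curve is $j+a/(a+b)\in[j,j+1]$. If $\phi$ did not contract the curve, then its image would be a component of $S_0$ with the same valuation, contrary to our assumption. Therefore $\phi(\Delta)$ is a single closed point. Let $p\in Y$ be its image, and let $\psi:U'\to Y$ be the composite, which dominates $E$.

Now we use that $\cO_{Y,p}$ is a unique factorization domain. Let $f$ be a prime factor of $t$ in it. Since $t$ does not vanish on $E$, we have $\psi^*f\ne0$. Since $\psi(\Gamma_0)=p$, we have $\ord_{\Gamma_0}(\psi^*f)\ge1$. But $\ord_{\Gamma_0}(t)=1$. Hence $t$ is a prime element of $\cO_{Y,p}$.

Every other prime divisor of $Y$ through $p$ meets $Y_K$. By Lemma \ref{lem-generic}, we can therefore write
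\[
z_1/z_0=\epsilon\,h^2\,t^e,
\]
where $\epsilon\in\cO_{Y,p}$ is a unit, $h\in k(Y)^*$ and $e$ is an integer. The functions $z_1/z_0$, $\epsilon$ and $t$ are units at the generic point of $E$, and hence so is $h$. Pulling back to $U'$, we obtain
\[
x=\psi^*\epsilon\cdot(\psi^*h)^2\cdot t^e.
\]
Both $\Gamma_0$ and $\Gamma_1$ map to $p$, so $\psi^*\epsilon$ has order zero along each of them. From \eqref{eq-orders} we conclude that $j\equiv e\equiv j+1\pmod 2$. This contradiction proves the claim and the proposition.
\end{proof}

\subsection{Non-existence of a single functorial blowup}

Put $V_N^\circ:=V_N\cap\{t\ne0\}$.

\begin{thm}\label{thm-negative}
Let $(B,L)$ be a functorial blowup on a class of varieties which contains $V_N$ and $V_N^\circ$ for all $N\ge1$. Then $B(V_N)$ is singular for some $N$.
\end{thm}

\begin{proof}
Suppose that every $Y_N:=B(V_N)$ is smooth, and let $\delta_N$ be the degree of $L(V_N)$ on $C_{Y_N}$. Let $N$ be invertible in $k$. Then we have two \'etale morphisms
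\[
V_N\hookleftarrow V_N^\circ\to V_1,
\]
the second being $(z_0,z_1,z_2,t)\mapsto(z_0,z_1,z_2,t^N)$. By functoriality, the generic fiber of $Y_N$, together with its line bundle, is obtained from that of $Y_1$ by the field extension $k(t^N)\subset k(t)$. The same holds for the cone, its blowup at the vertex and the zero section. So $C_{Y_N}$ is the base change of $C_{Y_1}$, and $\delta_N=\delta_1$. Proposition \ref{prop-degree} now gives $N\le2\delta_1$ for every $N$ invertible in $k$, which is absurd.
\end{proof}

\begin{rem}
For a normal variety $X$ in characteristic zero, $I_1(X)$ is trivial. So the tower of Section \ref{sec-tower} resolves every normal threefold by two blowups whose centers depend on $X$ \'etale locally, and by Theorem \ref{thm-negative} two is the least possible number. We do not know whether a bounded number of such blowups suffices in all dimensions.
\end{rem}

\end{document}
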